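\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks,breaklinks]{hyperref}

\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cG{\mathcal{G}}
\newcommand{\SU}[1]{\text{SU}(#1)}

\begin{document}

\title{Near-BPS Dynamics of \texorpdfstring{${\cal N}=4$}{N=4} Super Yang--Mills Theory to All Orders in \texorpdfstring{$\lambda Q$}{lambda Q}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We extend the classical $\SU{1,1}$ near-BPS theory of ${\cal N}=4$ super Yang--Mills (SYM) theory on $\R\times S^3$ from first order in the 't Hooft coupling $\lambda$ to all orders in $\lambda Q$, where $Q$ is the R-charge, for any gauge group $\SU{N}$. The relevant fields obey an exact local action on a disc, whose weak-field limit is the known Spin Matrix theory. We prove that the zeros of the Spin Matrix Hamiltonian correspond one-to-one to BPS solutions at every coupling. Generic solutions form tori labeled by a spectral curve, and the near-BPS limit at fixed $\lambda Q$ is geodesic motion on these tori. The metric is determined by the curve and a single periodic function, whose contribution we prove to vanish as $\lambda Q\to\infty$. The effective theory is then solvable at finite $N$, and its quantization gives energies that are a quadratic form on the lattice of cycles of the curve.
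\end{abstract}

\maketitle

\section*{Introduction}

Near-BPS limits give access to ${\cal N}=4$ SYM, and with it to strings on AdS$_5\times S^5$, at a finite number of colors $N$. Close to a BPS bound most fields decouple, and the rest form a nonrelativistic system known as a Spin Matrix theory \cite{HO}. Harmark and Wintergerst derived the $\SU{1,1}$ theory from the classical action on $\R\times S^3$ and showed that its quantization is the one-loop dilatation operator \cite{HW,Beisert}. The construction has since been carried to larger sectors, up to PSU$(1,2|3)$ \cite{Sectors}, and its field-theoretic and algebraic structure has been developed further \cite{Recent}.

These theories share a limitation. They are of first order in $\lambda=g^2N$, while for states of large charge $Q$ each further loop comes with a factor $\lambda Q$. They therefore require $\lambda Q\ll1$. Corrections are available order by order: at two loops, with a conjectured finite-$N$ form, and at three loops in the planar limit \cite{Zwiebel}. The regime of fixed $\lambda Q$ has been analyzed around half-BPS states \cite{LargeCharge}, which carry no spin and on which the dynamics found below is absent.

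In this letter, we lift the restriction on $\lambda Q$ in the classical theory. We consider bosonic fields that carry one angular momentum $S=S_1$ and the total R-charge $Q=Q_1+Q_2+Q_3$. They obey
\begin{equation}
H\equiv E-S-Q\geq0\,,
\end{equation}
which is the bound of \cite{HW} when a single scalar is switched on. We take the limit
\begin{equation}
\label{limit}
\lambda\to0\,,\quad \frac{H}{\lambda}\ \text{finite}\,,\quad \lambda Q,\ \lambda S,\ N\ \text{fixed}\,.
\end{equation}
A generic BPS solution defines an $N$-sheeted cover $\Sigma$ of the unit disc. We find that the solutions with given spectral data form a torus $T$, with angles $\vartheta^i$ and conjugate momenta $P_i$, and that the effective Hamiltonian is
\begin{equation}
\label{Heff}
H=\frac{g^2}{4\pi}\,\cG^{ij}(\vartheta)P_iP_j\,.
\end{equation}
The metric $\cG$ is given in Eq.~\eqref{metric}, exactly in $\lambda Q$. Its two limits are shown in Fig.~\ref{fig}.

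\begin{figure}[h]
\begin{tikzcd}[column sep=large]
\text{SYM on }\R\times S^3 \arrow[r,"Q\text{ fixed}"] \arrow[d,"\lambda Q\text{ fixed}"'] & \text{Spin Matrix theory} \arrow[d,"\text{slow motion}"]\\
\text{geodesics on }T \arrow[r,"\lambda Q\to0"] \arrow[d,"\lambda Q\to\infty"'] & \text{one-loop metric}\\
\text{flat torus} &
\end{tikzcd}
\caption{Classical near-BPS limits. The top arrow is the reduction of \cite{HW}. The others are derived here.}
\label{fig}
\end{figure}

Several of our tools are borrowed. Grant, Grassi, Kim and Minwalla wrote the energy above the bound as a sum of squares and studied the BPS equations in perturbation theory \cite{GGKM}. In our sector these equations are a weighted form of Hitchin's \cite{Hitchin}, and we treat them in the manner of Donaldson's Dirichlet problem \cite{Donaldson}. The expansion in time derivatives is Manton's \cite{Manton}, and it is known to give Hitchin's metric for SYM on a compact surface \cite{Reduction}. Our strong coupling limit is an analogue of the semiflat limit of that metric \cite{Semiflat}.

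\section*{Classical theory from disc reduction}

We scale $g$ out of the fields and set the fermions to zero. Bars denote hermitian conjugation, $|X|^2=\tr\bar XX$, and $D_\mu=\partial_\mu+i[A_\mu,\cdot\,]$. The indices $a,b=1,2,3$ are summed, also inside $|\cdot|^2$. With $q=[\Phi_a,\bar\Phi_a]$, the Jacobi identity gives
\begin{equation}
\label{jacobi}
|[\Phi_a,\bar\Phi_b]|^2=|q|^2+|[\Phi_a,\Phi_b]|^2\,,
\end{equation}
and the Lagrangian on the unit sphere is
\begin{multline}
L=\frac1{g^2}\int_{S^3}\Big\{-\tfrac14\tr F_{\mu\nu}^2-|D_\mu\Phi_a|^2-|\Phi_a|^2\\
-\tfrac12|q|^2-|[\Phi_a,\Phi_b]|^2\Big\}\,.
\end{multline}

Write the sphere as $|z_1|^2+|z_2|^2=1$. The modes that survive in \cite{HW} are $z_1^se^{-i(s+1)t}$. They are invariant under the O$(2)$ that rotates and reflects $z_2$, and so is everything they source. We therefore keep all O$(2)$-invariant fields, which is a consistent truncation. We set $z_1=ze^{it}$ and $\Phi_a=e^{-it}\phi_a$, so that $H$ generates $\partial_t$.

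The fields $A_t$, $A_i$ and $\phi_a$ are then smooth on the closed unit disc, with coordinate $z=x^1+ix^2=re^{i\varphi}$. With $\rho\equiv1-r^2$, the inverse metric is $-\partial_t^2+2\partial_t\partial_\varphi+\rho\,\partial_i\partial_i$ and the volume element is $2\pi\,d^2x$. From now on, $\int$ is taken over the disc with $d^2x$, $\oint$ over its boundary circle with $d\varphi$, and the index $a$ is mostly suppressed. In terms of $\cE_i=F_{ti}$, $B=F_{12}$, $Y=D_t\phi$ and $j_\mu=\Re\tr(i\bar\phi D_\mu\phi)$, the integrand becomes
\begin{align}
&|Y|^2-2\Re\tr\bar Y(i\phi+D_\varphi\phi)-\rho|D_i\phi|^2-2j_\varphi\nonumber\\
&+\tfrac12|\cE|^2-\tfrac12|x\cdot\cE|^2+\rho\tr(B\,x\cdot\cE)-\tfrac12\rho^2|B|^2\nonumber\\
&-\tfrac12|q|^2-|[\phi_a,\phi_b]|^2\,.
\end{align}
The identity
\begin{equation}
\partial_\mu j_\nu-\partial_\nu j_\mu=2\Re\tr(i\overline{D_\mu\phi}\,D_\nu\phi)-\tr(F_{\mu\nu}q)
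\end{equation}
has two consequences. Its spatial component, integrated against $\rho$, gives
\begin{equation}
\int\big(\rho|D_i\phi|^2+2j_\varphi\big)=\int\rho\big(4|D_{\bar z}\phi|^2-\tr Bq\big)\,,
\end{equation}
and its mixed component gives
\begin{multline}
\partial_i(x^ij_t)-\partial_t(x^ij_i)\\
=\tr(q\,x\cdot\cE)-2\Re\tr i\bar Y(\phi+rD_r\phi)\,.
\end{multline}
We insert both, use $D_\varphi=irD_r-2i\bar zD_{\bar z}$, and complete squares. Defining
\begin{equation}
W\equiv\rho B-q\,,\qquad V\equiv2\rho D_{\bar z}\phi+izY\,,
\end{equation}
we obtain, up to a total time derivative,
\begin{multline}
\label{exact}
\frac{g^2}{2\pi}L=\oint\Re\tr(i\bar\phi D_t\phi)+\int\Big\{\tfrac12|\cE|^2+\frac{|Y|^2-|V|^2}{\rho}\\
-\tfrac12|W-x\cdot\cE|^2-|[\phi_a,\phi_b]|^2\Big\}\,.
\end{multline}
No approximation has been made. The first-order kinetic term of a nonrelativistic field appears on the circle, and the factors $1/\rho$ cancel in the bulk. The energy is
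\begin{multline}
\label{energy}
H=\frac{2\pi}{g^2}\int\Big\{\tfrac12|\cE|^2-\tfrac12|x\cdot\cE|^2+|Y|^2\\
+4\rho|D_{\bar z}\phi|^2+\tfrac12|W|^2+|[\phi_a,\phi_b]|^2\Big\}\,.
\end{multline}
It vanishes precisely for static fields with
\begin{equation}
\label{bps}
D_{\bar z}\phi_a=0\,,\qquad[\phi_a,\phi_b]=0\,,\qquad\rho B=q\,.
\end{equation}
The last equation forces $q=0$ on the circle. Such fields make Eq.~\eqref{exact} stationary, so they also obey the Gauss law. Their R-charge is $Q=(2\pi/g^2)\oint|\phi|^2$. Hence \emph{the amplitude of $\phi$ is the coupling}: $\phi\to\tau\phi$ multiplies $\lambda Q$ by $\tau^2$.

Spin Matrix theory is the weak-field limit $\phi\sim\epsilon$, $A\sim\partial_t\sim\epsilon^2$. Order $\epsilon^2$ makes $\phi$ holomorphic. At order $\epsilon^4$, $A_i$ adjusts to set $W=x\cdot\cE$, which leaves
\begin{multline}
\label{weak}
\frac{g^2}{2\pi}L=\oint\big(\Re\tr i\bar\phi\dot\phi-\tr A_tq\big)\\
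+\int\big(\tfrac12|\partial_iA_t|^2-|[\phi_a,\phi_b]|^2\big)\,.
\end{multline}
Thus $A_t$ is harmonic, with $\partial_rA_t=q$ on the circle, and its constant mode imposes the singlet constraint. For one scalar, $\phi=(g/2\pi)\sum_sb_sz^s$, this gives
\begin{equation}
\label{oneloop}
H=\frac{g^2}{4\pi^2}\sum_{s>0}\frac1s\Big|\sum_{n\geq0}[\bar b_n,b_{n+s}]\Big|^2\,.
\end{equation}
This is the Hamiltonian of \cite{HW}, with the volume $2\pi^2$ of the sphere restored. The zeros of the Hamiltonian of Eq.~\eqref{weak} are the commuting holomorphic matrices with $q=0$ on the circle.

We now show that each smooth zero extends to an exact solution of Eq.~\eqref{bps}, however large its amplitude. A complexified gauge transformation with hermitian generator $\xi$ acts as $\delta\phi=[\xi,\phi]$ and $\delta A_{\bar z}=iD_{\bar z}\xi$. On a BPS solution it preserves the first two equations and gives $\delta W=-\rho\cJ\xi$, where
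\begin{equation}
\begin{gathered}
\cJ=-D_iD_i+M/\rho\,,\\
M\xi=[\bar\phi,[\phi,\xi]]+[\phi,[\bar\phi,\xi]]\,.
\end{gathered}
\end{equation}
The quadratic form of $\cJ$ is nonnegative,
\begin{equation}
\cD(\xi)=\int\Big(|D_i\xi|^2+\frac2\rho|[\xi,\phi]|^2\Big)\,.
\end{equation}
On functions that vanish on the circle, division by $\rho$ costs one derivative, so $M/\rho$ is a lower-order term. By Schauder theory and positivity, $\cJ\xi=f$ has a unique smooth solution vanishing on the circle for every smooth $f$.

A finite transformation $G$ enters through $h=G^\dagger G$. In the frame where $\phi$ is holomorphic, $\bar\phi=h^{-1}\phi^\dagger h$ and $B=2\partial_{\bar z}(h^{-1}\partial_zh)$, so we must solve
\begin{equation}
\label{hitchin}
2\rho\,\partial_{\bar z}(h^{-1}\partial_zh)=[\phi,h^{-1}\phi^\dagger h]\,,\qquad h|_{r=1}=1\,.
\end{equation}
We replace $\phi$ by $\tau\phi$ and continue from $h=1$ at $\tau=0$. Invertibility of $\cJ$ allows each local step, so only a priori bounds are needed.

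The trace of Eq.~\eqref{hitchin} gives $\det h=1$. By assumption, $\|[\phi,\phi^\dagger]\|\leq C\rho$ for some $C>0$. At a given point, diagonalize $h$, with largest eigenvalue $h_1$ and eigenvector $e$. Then
\begin{equation}
q_{11}=\sum_j\Big(|\phi_{1j}|^2\frac{h_1}{h_j}-|\phi_{j1}|^2\frac{h_j}{h_1}\Big)\geq[\phi,\phi^\dagger]_{11}\,.
\end{equation}
Extending $e$ as a constant vector, the Cauchy--Schwarz inequality gives $\Delta\log(e^\dagger he)\geq2B_{11}\geq-2C$ at that point. Since $\Delta\rho=-4$, the function $\log h_1-C\rho$ has no interior maximum. Hence $h-1=O(\rho)$, and $B=q/\rho$ is bounded.

Next, $\Delta\tr(h+h^{-1}-2)\geq c|\partial_zh|^2-O(\rho)$ with $c>0$, where the trace itself is $O(\rho^2)$. Integrating against a cutoff bounds the mean square of $h^{-1}\partial_zh$ on the disc of radius $\rho/4$ around any point. Its $\bar z$ derivative is $B/2$, so Cauchy's formula bounds it pointwise. Thus $\Delta h$ is bounded and $h$ is bounded in $C^{1,\alpha}$. Because $q/\rho$ costs only one derivative, Schauder estimates bound all higher derivatives.

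This proves existence. It also proves uniqueness, since any solution can be continued back to $\tau=0$, where the same bound forces $h=1$. Conversely, given a solution of Eq.~\eqref{bps}, we can trivialize $D_{\bar z}$ on the disc. The positive boundary value of $h$ then factorizes as $k^\dagger k$, with $k$ holomorphic, invertible and unique up to a constant unitary matrix \cite{Donaldson}. Conjugation by $k$ produces a zero of the weak-field Hamiltonian.

We conclude that \emph{at every coupling, smooth BPS solutions modulo gauge transformations correspond one-to-one to the smooth zeros of the Spin Matrix Hamiltonian modulo $\SU{N}$}. The two agree on the circle. By Eq.~\eqref{exact}, they therefore have the same charges and the same symplectic form.

\section*{Near-BPS dynamics from spectral curves}

We call a BPS solution generic if $\phi_1$ has distinct eigenvalues on the circle and the curve
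\begin{equation}
\Sigma:\quad\det\big(y-\phi_1(z)\big)=0\,,\qquad|z|\leq1\,,
\end{equation}
is smooth. A function $f$ on $\Sigma$ defines a matrix $f(\phi)$, which acts on each eigenline by the value of $f$ on the corresponding sheet. The holomorphic matrices that commute with $\phi_1$ are exactly those with $f$ holomorphic. In particular, $\phi_a=y_a(\phi)$, and we refer to $(\Sigma,y_a)$ as the spectral data.

These data and a line bundle on $\Sigma$ determine $\phi_a$ up to holomorphic conjugation \cite{BNR}. Line bundles on a bordered surface are trivial. We may thus fix one holomorphic $\phi_a$, with a nowhere vanishing holomorphic eigenvector $s$ on $\Sigma$, and vary the boundary value of $h$ instead. A scalar factor in $h$ decouples, so we need not impose $\det h=1$.

By Eq.~\eqref{jacobi}, $q=0$ on the circle means that the eigenlines are orthogonal there. The remaining freedom is the real function $u=\frac12\log(s^\dagger hs)$ on $\partial\Sigma$. Two choices are equivalent exactly when they differ by $\log|f|$, with $f$ holomorphic and nowhere zero. Let $\tilde u$ be the harmonic extension of $u$ to $\Sigma$. Then $u=\log|f|$ if and only if the periods of ${*d\tilde u}$ lie in $2\pi\Z$, and any real periods can occur. The solutions with given spectral data therefore form the torus
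\begin{equation}
T=H^1(\Sigma,\R)/H^1(\Sigma,2\pi\Z)\,,\qquad\vartheta=[*d\tilde u]\,.
\end{equation}
For connected $\Sigma$ with $m$ simple branch points, its dimension is $m-N+1$.

A velocity $v=\dot u$ along $T$ is generated by the solution $\xi_v$ of $\cJ\xi_v=0$ with boundary value $v(\phi)$. This solution is smooth, because $Mv(\phi)=0$ on the circle, and it minimizes $\cD$. Let $\Lambda v$ denote the diagonal entries of $D_r\xi_v$ on the circle, in the eigenbasis of $\phi$, and let $(v,w)=\oint_{\partial\Sigma}vw\,d\varphi$. By Green's formula, $\Lambda$ is symmetric and
\begin{equation}
(v,\Lambda v)=\cD(\xi_v)\,.
\end{equation}
We compare it with the abelian operator $\Lambda_\Sigma v=\partial_r\tilde v$.

Consider $\kappa(u)=\frac12\partial_r\log(s^\dagger hs)$ on $\partial\Sigma$. Since $\delta h=2h\xi_v$, its variation is $\partial_r\tr(\Pi\xi_v)$, where $\Pi$ is the orthogonal projector onto $s$. On the circle $\xi_v$ is diagonal and $D_r\Pi$ is off-diagonal, so $\delta\kappa=\Lambda v$. Under $u\to u+\log|f|$, on the other hand, $\kappa$ shifts by $\Lambda_\Sigma\log|f|$. Hence $\kappa-\Lambda_\Sigma u$ depends only on the point of $T$.

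Choose fixed functions $v_i$ that generate $\partial/\partial\vartheta^i$. The one-form $(v_i,\kappa-\Lambda_\Sigma u)\,d\vartheta^i$ on $T$ is closed, because $\Lambda-\Lambda_\Sigma$ is symmetric. It thus equals $d\psi$ plus a constant form, for a \emph{periodic} function $\psi$. We obtain
\begin{equation}
\label{potential}
(v,\Lambda v)=(v,\Lambda_\Sigma v)+\psi''(\dot\vartheta)\,,
\end{equation}
where $\psi''(\dot\vartheta)\equiv\dot\vartheta^i\dot\vartheta^j\partial_i\partial_j\psi$. At every coupling, $\Lambda-\Lambda_\Sigma$ has finite rank and averages to zero over $T$.

We can now take the limit \eqref{limit}. Equation~\eqref{energy} confines the fields to the vicinity of the BPS solutions. We write them as a slowly varying BPS solution plus a correction $(\delta A_i,\delta\phi)$, and count this correction and $A_t$ as first order in time derivatives. At first order only the boundary term of Eq.~\eqref{exact} contributes. Diagonalizing $\phi$ on the circle, it becomes
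\begin{equation}
L^{(1)}=\frac{2\pi}{g^2}\oint_{\partial\Sigma}\Re(i\bar y_a\dot y_a)\,d\varphi\,.
\end{equation}
The $y_a$ depend holomorphically on the spectral data, so the associated two-form is K\"ahler and nondegenerate on these data. They can therefore drift only at second order, and are constant on the time scale of the motion along $T$. For that motion $L^{(1)}$ vanishes.

With $\zeta=\xi_v+iA_t$, the covariant velocities along $T$ are $\cE_{\bar z}=iD_{\bar z}\zeta$ and $Y=[\zeta,\phi]$. The second-order Lagrangian is the bulk term of Eq.~\eqref{exact}, with $W$, $D_{\bar z}\phi$ and $[\phi_a,\phi_b]$ linear in the correction, plus the boundary term
\begin{equation}
\label{bdy}
2\oint\Re\tr(i\,\overline{\delta\phi}\,Y)\,.
\end{equation}
It is quadratic in $A_t$ and the correction, and contains none of their time derivatives. To eliminate them it suffices to find one stationary point, since all stationary points of a quadratic functional have the same value.

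We need one identity. Let $\zeta=\xi+i\alpha$, with $\xi$ and $\alpha$ hermitian and equal to $v(\phi)$ and $w(\phi)$ on the circle. Then
\begin{multline}
\label{norm}
\int\Big(4|D_{\bar z}\zeta|^2+\frac2\rho|[\zeta,\phi]|^2\Big)\\
=\cD(\xi)+\cD(\alpha)+2(w,\partial_\varphi v)\,.
\end{multline}
Indeed, after a partial integration the bulk cross terms add up to $-2i\tr\alpha[B-q/\rho,\xi]=0$. For $\zeta=\xi_v+iA_t$, the left side is $\int(|\cE|^2+2|Y|^2/\rho)$.

We choose $A_t$ to minimize this expression, which gives $A_t=\xi_w$ with $\Lambda w=-\partial_\varphi v$. The equation for $w$ is elliptic by Eq.~\eqref{potential}. It is solvable, since the kernel of $\Lambda$ consists of locally constant functions. With this choice,
\begin{equation}
\label{coulomb}
D_i\cE_i+\frac i\rho\big([\phi,\bar Y]+[\bar\phi,Y]\big)=0
\end{equation}
in the bulk. On the circle, $Y=0$, and $\cE_r=-D_\varphi\xi_v-D_rA_t$ has no diagonal entries.

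Next we choose the correction such that
\begin{equation}
\label{drift}
V=0\,,\qquad W=x\cdot\cE\,,\qquad[\phi_a,\phi_b]=0\,.
\end{equation}
Extending $v+iw$ to a collar of $\partial\Sigma$ and cutting it off, we can write $\zeta=\zeta_0+\rho\zeta_1$, where both terms are smooth and $\zeta_0$ commutes with $\phi$. The shift $\delta A_{\bar z}=-z\zeta_1/2$ then gives $D_{\bar z}\phi=-izY/2\rho$, which is $V=0$. It changes $W$ only by a multiple of $\rho$.

We add a complexified gauge transformation with hermitian generator $\chi$, which affects only the middle condition. On the circle this condition reads $M\chi=-\cE_r$. It can be solved because $\cE_r$ is off-diagonal and the kernel of $M$ consists of the diagonal matrices. What remains is a Dirichlet problem for $\cJ$ with a smooth source, which we solved above.

This configuration is stationary. Varying the correction gives zero, by Eq.~\eqref{drift} and because $Y=0$ in Eq.~\eqref{bdy}. Varying $A_t$ gives Eq.~\eqref{coulomb} in the bulk and $-\oint\tr\delta A_t(\cE_r+\delta q)$ on the circle. The latter vanishes, since there $\delta q=-W=-\cE_r$. Only $\int(\frac12|\cE|^2+|Y|^2/\rho)$ survives, and hence
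\begin{equation}
\label{Leff}
L=\frac{\pi}{g^2}\,\cG_{ij}(\vartheta)\,\dot\vartheta^i\dot\vartheta^j\,,
\end{equation}
where $\cG(\dot\vartheta)\equiv\cG_{ij}\dot\vartheta^i\dot\vartheta^j$ is the minimum of Eq.~\eqref{norm} over $A_t$. It vanishes only if $\cE=Y=0$, that is, only for $\dot\vartheta=0$. Inserting Eq.~\eqref{drift} into Eq.~\eqref{energy} confirms that $H=L$.

Finally, we use Eq.~\eqref{potential} for both $v$ and $w$, and set $\omega={*d\tilde v}-d\tilde w$. The abelian terms combine into the norm of $\omega$, and we find
\begin{equation}
\label{metric}
\cG(\dot\vartheta)=\min_{[\omega]=\dot\vartheta}\Big\{\int_\Sigma|\omega|^2+\psi''([\omega])+\psi''([*\omega])\Big\}\,,
\end{equation}
where $\omega$ runs over the closed and coclosed one-forms on $\Sigma$. The Legendre transform of Eq.~\eqref{Leff} is Eq.~\eqref{Heff}. Finite $H/\lambda$ means $\dot\vartheta=O(g^2)$, so higher orders in time derivatives drop out in the limit \eqref{limit}. \emph{Equations \eqref{Heff} and \eqref{metric} are the classical near-BPS theory for any $N$ and any $\lambda Q$.} All dependence on $\lambda Q$ sits in the function $\psi$.

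As $\lambda Q\to0$, we have $h\to1$ and $\cJ\to-\Delta$. Then $(v,\Lambda v)\to2\pi\sum_{s\in\Z}|s|\,|\xi^{(s)}|^2$, where $\xi^{(s)}$ are the Fourier modes of $v(\phi)$. The same derivation applied to Eq.~\eqref{weak} has $\cJ=-\Delta$ from the start and gives the same metric. This closes the square in Fig.~\ref{fig}.

\section*{Strong coupling and quantization}

We now fix the spectral data up to the rescaling $\phi\to\tau\phi$ and send $\tau\to\infty$. All estimates below are uniform on $T$. The BPS equations imply
\begin{equation}
\Delta|\phi|^2=4|D_z\phi|^2+\frac2\rho|q|^2\,.
\end{equation}
By the maximum principle, $\hat\phi=\phi/\tau$ stays bounded. Multiplying by $\rho$ and integrating gives $\int|q|^2\leq\oint|\phi|^2=O(\tau^2)$. Hence $\hat q=q/\tau^2$ tends to zero in mean square.

Extend $v$ to a smooth real function $f$ on $\Sigma$ that is locally constant over a neighborhood of each branch point. The matrix $\zeta=f(\phi)$ is smooth, commutes with $\phi$, and obeys $D_{\bar z}\zeta=(\partial_{\bar z}f)(\phi)$. Equation~\eqref{norm} with $w=0$ then gives
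\begin{equation}
(v,\Lambda v)\leq\int4|(\partial_{\bar z}f)(\phi)|^2\,.
\end{equation}
The integrand is a continuous function of $(z,\hat\phi)$ on a compact set. When $\hat q=0$, the eigenlines are orthogonal and it equals the sum of $|df|^2$ over the sheets. The right side therefore tends to $\int_\Sigma|df|^2$. Points have zero capacity in two dimensions, so $f$ can be chosen to bring this arbitrarily close to $(v,\Lambda_\Sigma v)$. By Eq.~\eqref{potential}, $\psi''(\dot\vartheta)\leq o(1)$. Since $\psi''$ has zero average, it tends to zero in $L^1(T)$.

The convergence is in fact uniform. Moving along $T$ with velocity $v'$ changes $A$ by ${*D\xi_{v'}}$ and $\phi$ by $[\xi_{v'},\phi]$, and leaves $\phi$ fixed on the circle. Because $\xi_v$ minimizes $\cD$, only this explicit variation counts, and
\begin{equation}
|\delta(v,\Lambda v)|\leq4\max|\xi_v|\,\sqrt{\cD(\xi_v)\,\cD(\xi_{v'})}\,.
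\end{equation}
The function $|\xi_v|^2$ is subharmonic, so its maximum is set by $v$, and both $\cD$'s were just bounded. Thus $\psi''$ is Lipschitz with a constant independent of $\tau$. Together with the convergence in $L^1$, this gives $\psi''\to0$ uniformly.

We have shown that \emph{at strong coupling the metric becomes flat},
\begin{equation}
\label{flat}
\cG(\dot\vartheta)\to\cG_\Sigma(\dot\vartheta)\equiv\min_{[\omega]=\dot\vartheta}\int_\Sigma|\omega|^2\,,
\end{equation}
and depends only on the conformal structure of $\Sigma$. Moreover, inserting the minimizer of Eq.~\eqref{flat} into Eq.~\eqref{metric} gives $\langle\cG\rangle\leq\cG_\Sigma$ at every coupling, where $\langle\cdot\rangle$ is the average over $T$.

We quantize the flat theory canonically and fix the zero of energy by requiring the constant wave function to be BPS. The eigenstates are $e^{in_i\vartheta^i}$, with
\begin{equation}
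\label{spectrum}
E-S-Q=\frac{g^2}{4\pi}\,\cG_\Sigma^{ij}\,n_in_j\,,\qquad n\in H_1(\Sigma,\Z)\,.
\end{equation}
The result has a simple interpretation. The branch points are circles in $S^3$ around which the unbroken abelian gauge fields are permuted, as for Alice strings \cite{Alice}. The angles $\vartheta^i$ are Wilson lines on the resulting branched cover, and the $n_i$ are electric fluxes.

Let us illustrate this for $\SU{2}$ with one scalar. On the circle we take $\phi=z\,\mathsf m$, where
\begin{equation}
\mathsf m=m_1\sigma_1\cos\varphi+m_2\sigma_2\sin\varphi+m_3\sigma_3
\end{equation}
with real $m_i$, so that $S=Q$. The spectral data fix $m_1^2+m_3^2=\tau^2$ and $m_2^2+m_3^2=\tau^2k'^2$, with $0<k'<1$, and
\begin{equation}
4y^2=\tau^2\big[(z^2+1)^2-k'^2(z^2-1)^2\big]\,.
\end{equation}
Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k=\sqrt{1-k'^2}$, and $\mathbf K',\mathbf E'$ those of modulus $k'$. In the flat metric $|dz/y|^2$, the curve is a cylinder of circumference $4\mathbf K/\tau$ and length $2\mathbf K'/\tau$. The minimum in Eq.~\eqref{metric} is attained by the angular one-form, for which $[*\omega]=0$. At any coupling, therefore,
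\begin{equation}
\cG=\frac{\mathbf K'}{2\mathbf K}+\partial_\vartheta^2\psi\,.
\end{equation}
The Bohr--Sommerfeld condition $\oint P\,d\vartheta=2\pi n$ and the Cauchy--Schwarz inequality give
\begin{equation}
\label{bs}
H=\frac{g^2n^2}{4\pi\langle\sqrt{\cG}\rangle^2}\geq\frac{g^2n^2}{2\pi}\frac{\mathbf K}{\mathbf K'}\,,
\end{equation}
with equality as $\lambda Q\to\infty$.

At weak coupling we can find $\psi$ explicitly. Take $v(\phi)=\mathsf m$, for which $\cD(\xi_v)=2\pi(m_1^2+m_2^2)$. In the gauge $A_i=0$, the motion is $\dot\phi=[\zeta,\phi]$, with holomorphic $\zeta=m_3\sigma_3+z(m_1\sigma_1-im_2\sigma_2)$. This is the Euler top,
\begin{equation}
(\dot m_1,\dot m_2,\dot m_3)=2(m_2m_3,\,m_1m_3,\,-m_1m_2)\,.
\end{equation}
Its solution is $(m_1,m_2,m_3)=\tau(\mathrm{dn},k'\mathrm{cn},k'\mathrm{sn})$, with modulus $k'$ and argument $X=-2\tau t$. The period modulo $\SU{2}$ is $2\mathbf K'$, so $X=\mathbf K'\vartheta/\pi$. Subtracting the average from $\cD(\xi_v)$, as Eq.~\eqref{potential} prescribes, we find $\partial_\vartheta^2\psi=(\mathbf K'^2/\pi)(\mathrm{dn}^2X-\mathbf E'/\mathbf K')$. Legendre's relation then gives
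\begin{equation}
\label{lame}
\cG\big|_{\lambda Q\to0}=\frac{\mathbf K'^2}{\pi}\Big(\frac{\mathbf E}{\mathbf K}-k'^2\,\mathrm{sn}^2X\Big)\,.
\end{equation}
This is not constant, so the inequality in Eq.~\eqref{bs} is strict at one loop. The higher orders in $\lambda Q$ thus change the energies by a finite factor.

Equation~\eqref{lame} can be tested against \cite{HW}. As $k\to0$, it gives $\langle\sqrt\cG\rangle\to\pi^{-1/2}\int_0^\infty\operatorname{sech}X\,dX=\sqrt\pi/2$, and so $H=g^2n^2/\pi^2$. In this limit the torus lies in the invariant subspace $b_0=c_0\sigma_+$, $b_1=c_1\sigma_3/\sqrt2$, $b_2=c_2\sigma_-$ of Eq.~\eqref{oneloop}. There the sum in Eq.~\eqref{oneloop} equals $2|\bar c_0c_1-\bar c_1c_2|^2$, and the singlet constraint is $|c_0|=|c_2|$. This is the squared angular momentum $\ell^2$ of a three-dimensional oscillator with $\ell_z=0$. At fixed $Q$, $\ell$ changes in steps of two, so $\ell=2n$ and again $H=g^2n^2/\pi^2$.

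\section*{Conclusions and outlook}

We have obtained the classical near-BPS theory of the $\SU{1,1}$ sector, and of its extension to three scalars, at finite $N$ and to all orders in $\lambda Q$. It follows from a local action on a disc, reduces to the slow dynamics of Spin Matrix theory at weak coupling, and becomes free motion on a flat torus at strong coupling.

The disc action and the correspondence of BPS solutions are exact, and the limit \eqref{flat} is proved. Like the Hamiltonian of \cite{HW}, Eq.~\eqref{Heff} is the leading term of an expansion, and we have not bounded the error over long times. It describes smooth fields near generic BPS solutions. Singular curves, and modes whose wavelength shrinks with $g$, need a separate treatment. At the quantum level we go less far than \cite{HW} does at one loop. Equation~\eqref{spectrum} is the canonical quantization of the effective theory and has not been checked against a loop computation. At intermediate coupling we have not fixed the operator ordering, which affects terms of lower order in the $n_i$.

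Fixing that ordering requires the fermions and the one-loop determinants around the BPS solutions. It would also be interesting to include magnetic fluxes on $\Sigma$, with which Eq.~\eqref{spectrum} should combine under S-duality. Finally, turning on the second angular momentum would carry the construction into the PSU$(1,2|3)$ corner, where the dual theory contains supersymmetric black holes.

\end{document}
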